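# A short proof of analyticity and dense range for the Möbius-invariant Willmore flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jakob proved that the DeTurck modification of the Möbius-invariant Willmore flow depends analytically on its initial value. He also proved that its linearization extends to an evolution family on $L^p$ with dense ranges. We give a short proof of these results and of the accompanying regularity theorem. The only parabolic result we assume is the $L^r$ estimate for $\partial_t+\Delta^2$ on the plane. The proof also removes the analyticity hypothesis from the dense range theorem.

## 1. The theorem

Let $\Sigma$ be a smooth torus and $n\ge3$. Fix a smooth background immersion $F_0:\Sigma\to\mathbb R^n$, with Christoffel symbols $\bar\Gamma$.

For an immersion $f$, let $g,\Gamma,\nabla,\Delta$ be the induced metric, Christoffel symbols, connection and Laplacian. Let $A$ be the second fundamental form, $A^0$ its trace-free part, and $H=\Delta f$. Put
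$$Q(A)H=g^{ij}g^{kl}A_{ik}\langle A_{jl},H\rangle,\qquad V^m=g^{kl}(\bar\Gamma^m_{kl}-\Gamma^m_{kl}).$$
The immersion is *umbilic-free* if $A^0$ vanishes nowhere. The modified flow of [J] is
$$\partial_tf=\mathcal M(f):=-\frac{\Delta^\perp H+Q(A^0)H+(\Delta H)^\top-(\Delta V)^m\partial_mf}{2|A^0|^4}.\tag{1}$$

For $1<r<\infty$ and a compact interval $I$, set
$$Y_r(I)=L^r(I\times\Sigma),\qquad X_r(I)=W^{1,r}(I;L^r)\cap L^r(I;W^{4,r}),\qquad E_r=W^{4-4/r,r}:=B^{4-4/r}_{r,r}.$$
Functions are vector-valued, and $\|\cdot\|_{k,r}$ is the norm of $W^{k,r}(\Sigma)$. "Analytic" means real analytic.

Fix $3<p<\infty$ and $q=p/(p-1)$. Since $E_p\hookrightarrow C^2$, the umbilic-free immersions form an open set $\Omega\subset E_p$. A *solution* of (1) on $[0,T]$ is one that lies in $X_p([0,T])$ and has values in $\Omega$.

**Theorem.**

**(a)** Every $F\in\Omega$ is the initial value of a unique maximal solution $\mathcal P(\cdot,F)$, defined on an interval $[0,T_{\max}(F))$. For each $T>0$, the set $\{F:T_{\max}(F)>T\}$ is open in $E_p$, and $F\mapsto\mathcal P(\cdot,F)\in X_p([0,T])$ is analytic on it.

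*Now let $F\in\Omega$ be smooth. Put $f=\mathcal P(\cdot,F)$, $T_*=T_{\max}(F)$ and $L(t)=D\mathcal M(f(t))$.*

**(b)** The solution $f$ is smooth on $[0,T_*)\times\Sigma$. It is analytic as a map $(0,T_*)\to C^k(\Sigma)$ for every $k$. If $F_0$ is analytic with respect to a complex structure on $\Sigma$, then $f$ is analytic on $(0,T_*)\times\Sigma$.

**(c)** For $0\le s\le t<T_*$, the derivative $D_F\mathcal P(t-s,f(s))$ extends uniquely to a bounded operator $G(t,s)$ on $L^p$. This family is strongly continuous and satisfies $G(s,s)=\mathrm{Id}$ and $G(t,\sigma)G(\sigma,s)=G(t,s)$. For $s<t\le T<T_*$ and $k\ge0$,
$$\|G(t,s)\xi\|_{k,p}+(t-s)\|G(t,s)\xi\|_{k+4,p}\le C_{k,T}\|\xi\|_{k,p}.\tag{2}$$
For $\xi\in L^p$, the function $u=G(\cdot,s)\xi$ is smooth for $t>s$ and is the unique classical solution of
$$\partial_tu=L(t)u,\qquad u(s)=\xi.\tag{3}$$
If $\xi\in W^{4,p}$, then $u\in C^1([s,T];L^p)\cap C([s,T];W^{4,p})$, and $\partial_sG(t,s)\xi=-G(t,s)L(s)\xi$.

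**(d)** For $0<t<T_*$ and $\eta\in L^q=(L^p)^*$, the function $y(s)=G(t,s)^*\eta$ is smooth on $[0,t)\times\Sigma$ and is the unique classical solution of
$$-\partial_sy=L(s)^*y,\qquad y(t)=\eta.\tag{4}$$
Its time reversal is the mild solution of the reversed problem.

**(e)** The maps $u:(s,T_*)\to C^k$ and $y:(0,t)\to C^k$ are analytic for every $k$. Every $G(t,s)$ is injective. If $s>0$, then $G(t,s)^*$ is injective and $G(t,s)$ has dense range in $L^p$.

Here a *classical solution* is continuous in $L^p$, respectively $L^q$. Away from the time at which its value is prescribed, it is $C^1$ and takes values in the domain of the operator. The domain of $L(t)$ is $W^{4,p}$.

### Previous results

The main theorems of Jakob [J] are Theorems 3.1 and 3.2, both stated for $F=F_0$. The first is contained in (a), (c) and (d), and the second in (e). His existence and regularity results for (1), Theorems 2.2 and 2.3, correspond to (a) and (b). I know of no other proof of these theorems; the recent paper [AJ] still relies on [J] for analyticity.

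As in the introduction and Theorem 2.3 of [J], $T_{\max}$ is the lifetime of the modified flow. Jakob uses the same symbol for the unmodified flow, quoting [J0] for the reparametrization that turns its flow lines into smooth solutions of (1). We neither use nor reprove that earlier statement. Our theorem covers every interval on which a smooth solution of (1) exists, which is the starting point of the proofs in [J].

### What is new

The main contribution is the simpler proof.

| Step | In [J] | Here |
|---|---|---|
| Linear solvability | $H^\infty$-calculus, imaginary powers, abstract maximal regularity | Freezing coefficients |
| Existence, smoothness, analyticity | A quasilinear existence theorem, a Schauder bootstrap, and localized diffeomorphisms in little Hölder spaces | One implicit function argument, with the background as a parameter |
| Evolution family on $L^p$ | Sectorial operators and the theory of parabolic evolution operators | A short duality estimate |

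The statement is also stronger. Theorem 3.2 of [J] assumes that $F=F_0$ is analytic, whereas (e) needs only smoothness.

Several ingredients are classical. Freezing coefficients is the standard method of parabolic $L^p$ theory [So]. Obtaining regularity from scaling and translation parameters is due to Masuda [M] and Angenent [An]; see also [PS]. Jakob uses the localized version of this idea [EPS, Sh], but on a torus no localization is needed. Time analyticity for linear equations [KT], and the passage from backward uniqueness for the adjoint to dense range [H], are also well known. We prove what we need of all these.

## 2. Preliminaries

We use four textbook facts, besides the Sobolev embedding and interpolation inequalities.

**(F1)** A smooth torus is diffeomorphic to $\mathbb R^2/\Lambda$ for a lattice $\Lambda$. A torus with a complex structure is biholomorphic to some $\mathbb C/\Lambda$ [Fo, §21].

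**(F2)** $X_r(I)\hookrightarrow C(I;E_r)$, and evaluation at the initial time maps $X_r(I)$ onto $E_r$ [Am, §III.4.10]. In particular, $X_r(I)\hookrightarrow C(I;C^2)$ for $r>3$.

**(F3)** Let $e$ be a constant positive definite symmetric matrix. Let $u$ be of class $X_r$ on $I\times\mathbb R^2$, with compact support and zero initial value. Then
$$\|\partial_tu\|_{L^r}+\|D^4u\|_{L^r}\le C\|\partial_tu+e^{ij}e^{kl}\partial_{ijkl}u\|_{L^r},$$
where $C$ depends only on $r$ and on bounds for $e$ and $e^{-1}$. After a linear change of variables this is the estimate for $\partial_t+\Delta^2$. It follows from Duhamel's formula and the Marcinkiewicz multiplier theorem [St, Ch. IV], applied to $\zeta^\alpha/(i\omega+|\zeta|^4)$ with $|\alpha|=4$.

**(F4)** The implicit function theorem holds for analytic maps between Banach spaces and gives an analytic implicit function [Z, Theorem 4.B, Corollary 4.23].

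By (F1) we take $\Sigma=\mathbb R^2/\Lambda$, compatibly with the complex structure if one is given. We use the flat coordinates and the pairing $\langle u,v\rangle=\int_\Sigma u\cdot v\,dx$. Write $j^ku=(\partial_x^\alpha u)_{|\alpha|\le k}$, and give $X_r$ the norm $\|\partial_tu\|_{Y_r}+\|j^4u\|_{Y_r}$.

### The form of the equation

Put $B_{kl}=\partial_{kl}f-\bar\Gamma^m_{kl}\partial_mf$, so that $H=g^{kl}B_{kl}+V^m\partial_mf$. We have $\Delta^\perp H=(\Delta H)^\perp+Q(A)H$ and $\nabla^2f=A$. Hence the numerator in (1) equals
$$g^{ij}g^{kl}\nabla_i\nabla_jB_{kl}+2g^{ij}(\nabla_iV^m)A_{jm}+V^mg^{ij}\nabla_iA_{jm}+Q(A)H+Q(A^0)H.$$
Here $\nabla^2B=\partial^2B+\Gamma*\partial B+\partial\Gamma*B+\Gamma*\Gamma*B$, where $*$ denotes contractions of products. The difference $\partial_{ij}B_{kl}-\partial_{ijkl}f$ is linear in $j^3f$.

Every other term is a product of rational functions of $(\bar\Gamma,j^2f)$ in which at most one factor is differentiated, and only once. Such a term is affine in $D^3f$. With $\bar\gamma=j^2\bar\Gamma$, we therefore have $\mathcal M(f)=M(\bar\gamma,f)$, where
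$$M(\gamma,f)=-e^{ij}e^{kl}\partial_{ijkl}f+b(\gamma,j^2f)D^3f+c(\gamma,j^2f),\qquad e^{ij}=\frac{g^{ij}}{\sqrt2\,|A^0|^2}.\tag{5}$$
The functions $e,b,c$ are rational, and their denominators do not vanish at umbilic-free immersions. They have no explicit dependence on $x$.

## 3. Linear solvability

Consider an operator on $[0,T]\times\Sigma$, acting on $\mathbb R^N$-valued functions, of the form
$$L=-e^{ij}e^{kl}\partial_{ijkl}+\sum_{|\alpha|\le3}b_\alpha\partial^\alpha.\tag{6}$$
Assume that $e$ is continuous, symmetric and positive definite, and that the matrices $b_\alpha$ are bounded and measurable. If $r>3$, we also allow $b_\alpha\in L^r$ for $|\alpha|\le2$.

**Lemma 1.** For every $I=[s,t]\subset[0,T]$, the map $u\mapsto(\partial_tu-Lu,\,u(s))$ is an isomorphism $X_r(I)\to Y_r(I)\times E_r$. If $u(s)=0$, then
$$\|u\|_{X_r(I)}\le C\|\partial_tu-Lu\|_{Y_r(I)},\tag{7}$$
with $C$ independent of $I$.

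*Proof.* Write $X,Y$ for the spaces on $I$. First let $u(s)=0$ and $|I|\le\delta\le1$. Then $\|u\|_Y\le\delta\|\partial_tu\|_Y$, so interpolation gives
$$\|j^3u\|_Y\le C\delta^{1/4}\|u\|_X.$$

If $\delta$ is small and $u$ is spatially supported in a small disc, we can freeze $e$ at one point, apply (F3), and absorb the error. Fix a partition of unity subordinate to such discs. Its commutators with the leading part of $L$ have order at most three. For general $u$ we thus obtain
$$\|u\|_X\le C\Big(\|\partial_tu-Lu\|_Y+\|j^3u\|_Y+\sum_\alpha\|b_\alpha\partial^\alpha u\|_Y\Big).$$
The terms with bounded $b_\alpha$ are controlled by $\|j^3u\|_Y$. For the others, extend $u$ by zero to $[t-1,t]$ and use (F2):
$$\|b_\alpha\partial^\alpha u\|_Y\le C\|b_\alpha\|_{L^r(I\times\Sigma)}\|u\|_X.$$
The factor $\|b_\alpha\|_{L^r(I\times\Sigma)}$ tends to zero with $\delta$, uniformly in $I$. Absorbing these terms proves (7) for small $\delta$.

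The estimate is uniform along the path $(\theta e+(1-\theta)\mathrm{Id},\,\theta b_\alpha)$, $0\le\theta\le1$. At $\theta=0$ the equation can be solved mode by mode whenever the right side is a trigonometric polynomial in $x$. The range is closed by (7), so it is all of $Y$. The method of continuity gives solvability at $\theta=1$.

To treat a nonzero initial value, subtract an extension given by (F2). To treat a long interval, solve successively on short ones. Finally, (7) on $[0,T]$ implies (7) on each subinterval: extend the right side by zero and use uniqueness. ∎

## 4. The nonlinear flow

Let $X=X_p([0,T])$, $Y=Y_p([0,T])$ and $Z=C([0,T]\times\Sigma)$. Let $\mathcal U\subset X$ be the open set of functions with values in $\Omega$. Consider the problem
$$\partial_tu=\lambda M(\gamma,u)+\beta\cdot Du+h,\qquad u(0)=F,\tag{8}$$
with parameters $(F,\gamma,\lambda,\beta,h)\in E_p\times Z\times(0,\infty)\times\mathbb R^2\times Y$.

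**Lemma 2.** Problem (8) has at most one solution in $\mathcal U$. The set of parameters for which it has one is open, and the solution $S(F,\gamma,\lambda,\beta,h)\in X$ is analytic on that set.

*Proof.* Let $u,v$ be two solutions and put $w=u-v$. The functions $e,b,c$ are Lipschitz on compact subsets of their domain. Hence
$$\partial_tw=-\lambda e^{ij}e^{kl}\partial_{ijkl}w+\lambda bD^3w+R,\qquad |R|\le C(1+|D^3v|+|D^4v|)\,|j^2w|,$$
with $e,b$ evaluated at $u$. Write $R=K\,j^2w$, where $K=R\otimes j^2w/|j^2w|^2$ if $j^2w\ne0$ and $K=0$ otherwise. Then $K\in L^p$, so Lemma 1 gives $w=0$.

Next, $u\mapsto j^2u$ is bounded and linear from $X$ to $Z$. Products and inversion are analytic in the Banach algebra of continuous functions, and multiplication $Z\times Y\to Y$ is bounded and bilinear. By (5), the map $M:Z\times\mathcal U\to Y$ is therefore analytic.

The derivative in $u$ of the right side of (8) has the form (6). Its coefficients of orders three and four are continuous, and the others lie in $L^p$. Lemma 1 and (F4) complete the proof. ∎

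### Proof of (a)

Given $F\in\Omega$, choose $v\in X$ with $v(0)=F$. Shrink $T$ so that $v\in\mathcal U$. Then $v=S(F,\bar\gamma,1,0,h)$ for $h=\partial_tv-\mathcal M(v)$.

For small $\varepsilon$, replacing $h$ by zero on $[0,\varepsilon]$ is a small perturbation in $Y$. The perturbed problem is solvable by Lemma 2, and its solution satisfies (1) on $[0,\varepsilon]$.

By uniqueness, local solutions glue to a maximal one, and any solution on $[0,T]$ continues beyond $T$. The rest of (a) is Lemma 2, since $\mathcal P(\cdot,F)=S(F,\bar\gamma,1,0,0)$. ∎

### Proof of (b)

Fix $0<T<T_*$. For $\lambda$ near $1$ put $f_\lambda(t)=f(\lambda t)$. Let $\tau_a$ denote translation by $a\in\mathbb R^2$. Since (5) has no explicit dependence on $x$, uniqueness gives
$$\tau_af_\lambda=S(\tau_aF,\tau_a\bar\gamma,\lambda,0,0).$$
The right side is smooth in $a$ with values in $X$, because $F$ and $\bar\gamma$ are smooth. Differentiating at $a=0$ shows that $\partial_x^\alpha f_\lambda\in X$ for all $\alpha$. So all spatial derivatives of $f$ are continuous on $[0,T]\times\Sigma$, and the equation gives smoothness in time.

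By the chain rule, $\partial_x^\alpha f_\lambda$ is a finite sum of derivatives of $S$ at $(F,\bar\gamma,\lambda,0,0)$, taken in directions independent of $\lambda$. It is therefore analytic in $\lambda$. Evaluating at time $T$ shows that $\lambda\mapsto f(\lambda T)\in C^k$ is analytic for every $k$.

Finally, suppose that $F_0$ is analytic, and put $\gamma_\beta(t,x)=\bar\gamma(x+t\beta)$. The periodic function $\bar\gamma$ extends holomorphically to a tube around $\mathbb R^2$. Hence $\beta\mapsto\gamma_\beta\in Z$ is analytic. Uniqueness gives
$$f(\lambda t,x+t\beta)=S(F,\gamma_\beta,\lambda,\beta,0)(t,x).$$
Thus $f(\lambda T,x_0+T\beta)$ is analytic in $(\lambda,\beta)$ near $(1,0)$, for each $x_0$. This says that $f$ is analytic near $(T,x_0)$. ∎

*Remark.* Spatial analyticity does need the hypothesis on $F_0$. Any smooth parametrization $F_0$ of the Clifford torus in $\mathbb R^4$ is stationary for (1) with background $F_0$, since all four terms in the numerator vanish.

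## 5. The linearized flow

Call an operator (6) *smooth* if its coefficients are smooth on $[0,T]\times\Sigma$. We record three properties of such an operator $L$.

1. Its formal adjoint, with time reversed, is again a smooth operator of the form (6).

2. If $\xi$ is smooth, then so is the solution $u\in X_p$ of (3). Indeed, $\tau_au$ solves the problem with translated coefficients and data. By Lemma 1 and the smoothness of operator inversion, it depends smoothly on $a$. Conclude as in (b).

3. If $u$ is a smooth solution, then $j^ku$ solves a system of the same kind. Indeed, applying $\partial^\alpha$ with $|\alpha|\le k$ preserves the scalar leading part. All other terms involve at most $k+3$ derivatives of $u$, hence at most three of $j^ku$.

The next estimate replaces the theory of parabolic evolution operators.

**Lemma 3.** Let $L$ be smooth, $1<r<\infty$ and $k\ge0$. Every smooth solution of $\partial_tu=Lu$ on $I=[s,t]\subset[0,T]$ satisfies
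$$\|u(t)\|_{k,r}+(t-s)\|u(t)\|_{k+4,r}\le C\|u(s)\|_{k,r},$$
with $C$ independent of $I$.

*Proof.* By property 3 it suffices to treat $k=0$. Put $\ell=t-s$, $\xi=u(s)$ and $r'=r/(r-1)$.

Given $h\in Y_{r'}(I)$, use Lemma 1 to solve $-\partial_\sigma v-L^*v=h$ with $v(t)=0$. Integration by parts, Hölder's inequality and (7) give
$$\int_I\langle u,h\rangle\,d\sigma=\langle\xi,v(s)\rangle\le\|\xi\|_{0,r}\,\ell^{1/r}\|\partial_\sigma v\|_{Y_{r'}}\le C\ell^{1/r}\|\xi\|_{0,r}\|h\|_{Y_{r'}}.$$
Hence $\|u\|_{Y_r}\le C\ell^{1/r}\|\xi\|_{0,r}$.

The function $w(\sigma)=(\sigma-s)u(\sigma)$ satisfies $\partial_\sigma w-Lw=u$ and $w(s)=0$. By (7),
$$\|w\|_{X_r}\le C\ell^{1/r}\|\xi\|_{0,r}.\tag{9}$$
It follows that
$$\ell\,\|u(t)\|_{0,r}=\|w(t)\|_{0,r}\le\ell^{1/r'}\|\partial_\sigma w\|_{Y_r}\le C\ell\,\|\xi\|_{0,r}.$$
This is the first bound.

Apply that bound to $j^4u$ on $[\sigma,t]$ to get $\|u(t)\|_{4,r}\le C\|u(\sigma)\|_{4,r}$. Multiply by $\sigma-s$, take the $L^r$ norm in $\sigma$, and use (9):
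$$\ell^{1+1/r}\|u(t)\|_{4,r}\le C\|w\|_{X_r}\le C\ell^{1/r}\|\xi\|_{0,r}.$$
This is the second bound. ∎

### Proof of (c) and (d)

Fix $T<T_*$. By (5) and (b), the operator $L(t)=D\mathcal M(f(t))$ is smooth on $[0,T]$. For smooth $\xi$, define $G(\cdot,s)\xi$ to be the smooth solution of (3).

By Lemma 3, $G(t,s)$ extends uniquely to $L^p$ and satisfies (2). The composition law follows from uniqueness in Lemma 1 and density. For $\xi\in W^{k,p}$, the function $G(\cdot,s)\xi$ is a limit of smooth solutions in $C([s,T];W^{k,p})$. When $k=4$, the equation shows that the limit also holds in $C^1([s,T];L^p)$.

For $t>s$, split $[s,t]$ into arbitrarily many pieces and apply (2) on each. This gives $G(t,s)L^p\subset C^\infty$. So for every $\xi\in L^p$, the function $G(\cdot,s)\xi$ is a classical solution of (3) and is smooth for $t>s$.

By property 1, the same construction in $L^q$ gives a classical solution $y$ of (4) for every $\eta\in L^q$. It is smooth for $s<t$, and in particular continuous there in the graph norm of $L(0)^*$. Its time reversal is by construction the orbit of $\eta$ under the evolution family of the reversed problem, that is, the mild solution.

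For any classical solutions $u$ and $y$ on $[s,t]$, the derivative of $\langle u,y\rangle$ is $\langle Lu,y\rangle-\langle u,L^*y\rangle=0$. Hence
$$\langle u(t),y(t)\rangle=\langle u(s),y(s)\rangle.$$
Both problems are solvable for all data. This identity therefore proves uniqueness for both, and shows that $y(s)=G(t,s)^*\eta$.

For $\xi\in W^{4,p}$ and smooth $\eta$, integrating (4) now gives
$$\langle G(t,s)\xi-\xi,\eta\rangle=\int_s^t\langle G(t,\sigma)L(\sigma)\xi,\eta\rangle\,d\sigma.\tag{10}$$
So $G(t,s)\xi\in L^p$ is uniformly Lipschitz in $s$. It is uniformly Lipschitz in $t$ by (2) and (3). By density, $G$ is jointly strongly continuous. The vector $G(t,\sigma)L(\sigma)\xi$ is then continuous in $\sigma$, and (10) gives $\partial_sG(t,s)\xi=-G(t,s)L(s)\xi$.

It remains to identify $G$ with the derivative of the flow. By (a) we may differentiate (1) with respect to the initial value. This shows that $t\mapsto D_F\mathcal P(t-s,f(s))\xi$ solves (3) in $X_p([s,T])$. By Lemma 1 it equals $G(t,s)\xi$ for smooth $\xi$, and by continuity for all $\xi\in E_p$. ∎

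### Proof of (e)

The coefficients of $L$ are rational functions of $\bar\gamma$ and $j^4f$ with nonvanishing denominators. By (b), they are analytic from $(0,T_*)$ into every $C^k$. The same then holds for the adjoint and for the systems in property 3.

Let $u$ be a smooth solution on an open subinterval of $(0,T_*)$, and fix $t_0<t_1$ in that interval. For $\lambda$ near $1$, the function $u_\lambda(\sigma)=u(t_0+\lambda(\sigma-t_0))$ solves
$$\partial_\sigma u_\lambda=\lambda L\big(t_0+\lambda(\sigma-t_0)\big)u_\lambda\quad\text{on }[t_0,t_1],\qquad u_\lambda(t_0)=u(t_0).$$
The coefficients of $L$ extend holomorphically to a complex neighbourhood of $[t_0,t_1]$. So the isomorphism of Lemma 1 for this problem depends analytically on $\lambda$, and so does its inverse. Hence $u_\lambda\in X_p$ is analytic in $\lambda$.

Evaluating at $\sigma=t_1$ shows that $u$ is analytic near $t_1$ with values in $C^0$. The same argument applies to $j^ku$, and to $j^ky$ with time reversed. This proves the analyticity assertions.

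Suppose that $G(t,s)\xi=0$. By the composition law, $u=G(\cdot,s)\xi$ vanishes on $[t,T_*)$. By analyticity it vanishes on $(s,T_*)$, and continuity at $s$ gives $\xi=0$.

Suppose that $s>0$ and $G(t,s)^*\eta=0$. Then $y(\sigma)=G(s,\sigma)^*G(t,s)^*\eta=0$ for $0<\sigma\le s$. By analyticity $y$ vanishes on $(0,t)$, and continuity at $t$ gives $\eta=0$.

Thus no nonzero functional annihilates the range of $G(t,s)$. By the Hahn–Banach theorem, this range is dense in $L^p$. ∎
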